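\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Uniqueness of SRB measures: a short proof]{A short proof of uniqueness of SRB measures for transitive surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures proved that a transitive $C^{1+\alpha}$ surface diffeomorphism has at most one SRB measure. We derive this from the observation that a set of zero length is missed by almost every local stable manifold. The proof needs no periodic points, no form of Sard's Theorem and no analysis of tangencies.
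\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that topological transitivity forces uniqueness of the Sinai--Ruelle--Bowen (SRB) measure of a surface diffeomorphism. These are the invariant measures that have a positive Lyapunov exponent and are absolutely continuous along unstable manifolds; see Definition \ref{def.srb} and the survey \cite{young}.

The result is due to F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures \cite{rhrhtu}. They attach a periodic saddle to each ergodic SRB measure by Katok's closing lemma, and show that the ergodic homoclinic class of a saddle carries at most one such measure. Transitivity, applied to rectangles with stable and unstable sides, makes the invariant manifolds of two saddles cross. The delicate step is to obtain a \emph{transverse} crossing, for which they differentiate the stable holonomy, extend it by Whitney's Theorem and apply Sard's Theorem.

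Hirayama and Sumi \cite{hs} gave another proof. It rests on a criterion valid in any dimension: a hyperbolic SRB measure with constant unstable dimension is ergodic if almost every pair of stable and unstable manifolds intersect. Buzzi, Crovisier and Sarig \cite{bcs} extended the result to transitive compact sets, as a special case of a theorem on equilibrium measures that uses symbolic dynamics and a dynamical Sard lemma. Recently Lin and Tian \cite{lt} proved the analogous $C^{1+\alpha}$ statement for measures of maximal (positive) entropy, using topological crossings between horseshoes and an entropy count.

\subsection{Statement of results}

Throughout, $M$ is a compact surface without boundary and $f:M\to M$ is a $C^{1+\alpha}$ diffeomorphism, $\alpha>0$. We prove the result in the following form, which does not mention transitivity.

\begin{theorem}\label{thm.separation}
If $\mu_1\neq\mu_2$ are ergodic SRB measures of $f$, then there are disjoint invariant open sets $V_1,V_2$ with $\mu_1(V_1)=\mu_2(V_2)=1$.
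\end{theorem}

We never try to make a crossing transverse. On a typical unstable curve of $\mu_1$, the points with the wrong forward Birkhoff average form a set of zero length. A covering estimate shows that typical stable curves of $\mu_2$ miss \emph{any} given set of zero length (Lemma \ref{lem.length}). So they miss that unstable curve altogether, whether or not it is tangent to the stable direction. This gives each measure a connected grid of stable and unstable curves, the two grids having disjoint orbits. The orbits of two small cells, one from each grid, are $V_1$ and $V_2$.

The use of Birkhoff averages is Hopf's argument \cite{hopf}. Playing two cells with stable and unstable sides against each other is the idea of \cite{rhrhtu}, and related connectedness arguments appear in \cite{bcs,lt}. That intersections need not be assumed transverse is the point of the Sard argument of \cite{rhrhtu} and of the criterion of \cite{hs}. (Our comparison with \cite{hs} is based on its stated results only.) What this note contributes is the replacement of that step by Lemma \ref{lem.length}, and the resulting direct route to the theorem.

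Besides Birkhoff's Theorem and Ruelle's inequality, we quote only three classical results, stated in Section \ref{sec.prelim}. They have analogues in every dimension, and all three are also used in \cite{rhrhtu}.

\subsection{Uniqueness of SRB measures}

A compact invariant set $K$ is \emph{transitive} if for all nonempty relatively open $U,V\subset K$ there is $n\in\ZZ$ with $f^n(U)\cap V\ne\emptyset$. This holds whenever $K$ contains a dense orbit.

\begin{theorem}[\cite{rhrhtu}; \cite{bcs} for $K\neq M$]\label{thm.main}
A transitive compact invariant set $K\subset M$ carries at most one SRB measure. In particular, if $f$ is topologically transitive, it has at most one SRB measure.
\end{theorem}

An invariant volume with nonzero Lyapunov exponents is an SRB measure \cite{pesin77}, and so are almost all of its ergodic components. Hence, as in \cite{rhrhtu}, we get:

\begin{corollary}
If $f$ is topologically transitive and preserves a volume with nonzero Lyapunov exponents almost everywhere, then this volume is ergodic.
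\end{corollary}

Kan's example \cite{kan} shows that Theorem \ref{thm.main} fails in dimension three; see \cite{rhrhtu}.

\section{Preliminaries}\label{sec.prelim}

The \emph{length} $|E|$ of a set $E\subset M$ is its one-dimensional Hausdorff outer measure. On an injectively immersed $C^1$ curve it agrees with arc length. We have $|E|=0$ exactly when $E$ can be covered by countably many sets with arbitrarily small sum of diameters. This property is preserved by diffeomorphisms and by countable unions. Inside a chart we use the Euclidean metric.

\subsection{Non-uniform hyperbolicity}

The stable set of $x\in M$ is
$$
W^s(x)=\Big\{y\in M:\ \limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)<0\Big\},
$$
and $W^u(x)$ is the stable set of $x$ for $f^{-1}$. Each of the two families is an invariant partition of $M$. In this subsection $\mu$ is an ergodic probability measure with one positive and one negative Lyapunov exponent.

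\begin{theorem}[Stable manifolds \cite{pesin76,bp}]\label{thm.stable}
Up to a $\mu$-null set, $M$ is a countable union of compact sets $P$, called Pesin blocks, with the following properties for $x\in P$.
\begin{enumerate}
\item $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ curves, transverse at $x$.
\item They contain open arcs $W^s_{loc}(x)$ and $W^u_{loc}(x)$ around $x$, of uniform size, which vary continuously with $x\in P$ in the $C^1$ topology.
\item The diameters of $f^n(W^s_{loc}(x))$ and $f^{-n}(W^u_{loc}(x))$ tend to $0$ as $n\to+\infty$.
\end{enumerate}
\end{theorem}

Take a block with $\mu(P)>0$ and a point $x_0$ in the support of $\mu|_P$. Choose smooth coordinates centered at $x_0$ in which $W^u(x_0)$ is tangent to the horizontal axis and $W^s(x_0)$ to the vertical one. Rescale them so that $R=(-1,1)^2$ represents a very small neighborhood of $x_0$. Let $A\subset R$ be the support of the restriction of $\mu$ to the intersection of $P$ with a much smaller closed ball about $x_0$. Then:

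\begin{itemize}
\item[(B1)] $A$ is compact, $\mu(A)>0$, and every nonempty relatively open subset of $A$ has positive measure. In particular, subsets of full measure in $A$ are dense in $A$.
\item[(B2)] Each $x\in A$ lies on two curves, depending continuously on $x$,
\begin{align*}
\gamma^s(x)&=\{(g_x(t),t):|t|<1\}\subset W^s_{loc}(x),\\
\gamma^u(x)&=\{(t,h_x(t)):|t|<1\}\subset W^u_{loc}(x),
\end{align*}
where $|g_x|,|g_x'|,|h_x|,|h_x'|\le 1/2$.
\item[(B3)] Two curves of the same family are equal or disjoint. Each $\gamma^s(x)$ meets each $\gamma^u(y)$ at exactly one point.
\end{itemize}

To see (B3), note that two graphs of one family that meet are open arcs of the same immersed curve, so the set of $t$ where they agree is open and closed. The second assertion holds because $g_x\circ h_y$ is a contraction of $[-1/2,1/2]$.

We call $A$, together with its chart, a \emph{box} for $\mu$. We write
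$$
L=\bigcup_{x\in A}\gamma^s(x),\qquad T_t=(-1,1)\times\{t\}\quad(|t|<1),
$$
and let $\pi:L\to T_0$ be the projection along the curves $\gamma^s$. Its restriction to $A$ is continuous.

\subsection{Absolute continuity}

The segments $T_t$ and the curves $\gamma^u(y)$, $y\in A$, are uniformly transverse to the curves $\gamma^s$. They are the only transversals we need. For them, and for a sufficiently small box, Pesin's absolute continuity theorem reads as follows. All boxes will be taken that small.

\begin{theorem}[{\cite{pesin76}, \cite[Theorem 8.6.1]{bp}}]\label{thm.ac}
Let $T,T'$ be two of these transversals, and let $H:L\cap T\to L\cap T'$ be the holonomy along the curves $\gamma^s$. Then $H$ is absolutely continuous with bounded Jacobian. That is, there is $C=C(T,T')<\infty$ such that
$$
|H(Z)|\le C|Z|\qquad\text{for all } Z\subset L\cap T.
$$
\end{theorem}

A measurable partition $\xi$ is \emph{subordinate} to $W^u$ if, for $\mu$-a.e.\ $x$, the element $\xi(x)$ is a neighborhood of $x$ in the manifold $W^u(x)$. We denote the conditional measures of $\mu$ by $\mu^\xi_x$.

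\begin{definition}\label{def.srb}
An invariant probability measure $\mu$ is an SRB measure if almost every point has a positive Lyapunov exponent and, for each measurable partition $\xi$ subordinate to $W^u$, almost every $\mu_x^\xi$ is absolutely continuous with respect to the Riemannian measure of $W^u(x)$.
\end{definition}

\begin{theorem}[\cite{ls,ledrappier,ly}]\label{thm.srb}
Almost every ergodic component of an SRB measure is an SRB measure. If $\mu$ is an ergodic SRB measure, then:
\begin{enumerate}
\item its entropy is the sum of its positive Lyapunov exponents;
\item there is a measurable partition $\xi$ subordinate to $W^u$ such that, for a.e.\ $x$, the measure $\mu^\xi_x$ is equivalent to the Riemannian measure on $\xi(x)$, and $W^u(x)=\bigcup_{n\ge0}f^n(\xi(f^{-n}x))$.
\end{enumerate}
\end{theorem}

The positivity of the densities is \cite[Corollary 6.1.4]{ly}. The paper \cite{ly} is written for $C^2$ maps; for $C^{1+\alpha}$ maps see \cite{ledrappier} and \cite{brown}.

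Let $\mu$ be an ergodic SRB measure. Its entropy is positive, so it has no atoms. By Ruelle's inequality \cite{ruelle} for $f^{-1}$, it also has a negative exponent. Hence it has a box. We use (2) only through two consequences.

\begin{itemize}
\item[(S1)] If $N$ is a Borel set and $|N\cap W^u(x)|=0$ for $\mu$-a.e.\ $x$, then $\mu(N)=0$.
\item[(S2)] If $B$ is an invariant Borel set and $\mu(B)=1$, then $|W^u(x)\setminus B|=0$ for $\mu$-a.e.\ $x$.
\end{itemize}

The first follows from $\mu(N)=\int\mu_x^\xi(N)\,d\mu(x)$. For the second, almost every $x$ satisfies $|\xi(f^{-n}x)\setminus B|=0$ for all $n\geq0$; apply $f^n$ and take the union.

\section{Sets of zero length and grids}

In this section $\mu$ is an ergodic SRB measure and $A$ is a box for $\mu$. The first lemma takes the place of Sard's Theorem. Its proof imitates the usual proof that Lipschitz maps preserve sets of zero length, but it needs only Theorem \ref{thm.ac}.

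\begin{lemma}\label{lem.length}
If $E\subset M$ and $|E|=0$, then $\gamma^s(x)\cap E=\emptyset$ for $\mu$-a.e.\ $x\in A$.
\end{lemma}

\begin{proof}
We may assume $E\subset L$. For each integer $k\ge1$, let $E_k$ be the set of points of $E$ lying on a segment $T_t$ with $C(T_t,T_0)\le k$. Then $E=\bigcup_kE_k$.

Let $D\subset E_k$ be a nonempty set of diameter $d$. Pick $p\in D$, say $p\in T_t$. Since $|g_x'|\le1/2$, every curve $\gamma^s(x)$ that meets $D$ crosses $T_t$ within distance $3d/2$ of $p$. Thus $\pi(D)$ is the holonomy image of a subset of $T_t$ of length at most $3d$, and
$$
|\pi(D)|\le 3kd.
$$
Now $E_k$ is a countable union of such sets $D$, with arbitrarily small sum of diameters. Hence $|\pi(E_k)|=0$ for all $k$, and so $|\pi(E)|=0$.

Choose a Borel set $Z\subset T_0$ of zero length containing $\pi(E)$. The Borel set $N=A\cap\pi^{-1}(Z)$ contains every $x\in A$ such that $\gamma^s(x)$ meets $E$. Theorem \ref{thm.ac}, applied from $T_0$ to $\gamma^u(y)$, gives $|N\cap\gamma^u(y)|=0$ for all $y\in A$. For any unstable manifold $W$, the set $N\cap W$ is covered by the open arcs $\gamma^u(y)\subset W$ with $y\in A\cap W$, hence by countably many of them. So $|N\cap W|=0$, and $\mu(N)=0$ by (S1).
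\end{proof}

\begin{definition}
A grid of $A$ is a set
$$
G=\bigcup_{x\in D^s}\gamma^s(x)\ \cup\bigcup_{x\in D^u}\gamma^u(x),
$$
where $D^s$ and $D^u$ are dense subsets of $A$.
\end{definition}

A grid is connected by (B3), and its closure contains $A$. It also has small cells:

\begin{lemma}\label{lem.cells}
If $G$ is a grid of $A$, then $\mu$-a.e.\ $p\in A$ has arbitrarily small open neighborhoods $Q$ with $\overline Q\subset R$ and $\partial Q\subset G$.
\end{lemma}

\begin{proof}
As $\mu$ has no atoms and $M$ is compact, sets of small diameter have uniformly small measure. By invariance and Theorem \ref{thm.stable}(3), every curve $\gamma^s(x)$ or $\gamma^u(x)$ therefore has measure zero.

Only countably many points of $\pi(A)\subset T_0$ are isolated in $\pi(A)$ from the left or from the right. So for a.e.\ $p\in A$, the point $\pi(p)$ is accumulated from both sides by $\pi(A)$, hence by its dense subset $\pi(D^s)$. Moreover, $\pi(x_k)\to\pi(p)$ with $x_k\in A$ implies $g_{x_k}\to g_p$ uniformly, because every limit point $x\in A$ of $(x_k)$ has $\gamma^s(x)=\gamma^s(p)$. The same reasoning applies to the unstable curves.

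Disjoint graphs are ordered. Thus for a.e.\ $p\in A$ and every $\eps>0$ there are $x,x'\in D^s$ and $y,y'\in D^u$ with
$$
g_p-\eps<g_x<g_p<g_{x'}<g_p+\eps,\qquad h_p-\eps<h_y<h_p<h_{y'}<h_p+\eps.
$$
The set
$$
Q=\{(a,b)\in R:\ g_x(b)<a<g_{x'}(b),\ \ h_y(a)<b<h_{y'}(a)\}
$$
is an open neighborhood of $p$ contained in $[-1/2,1/2]^2$, and $\partial Q\subset G$. By (B2), each $q\in Q$ satisfies $\|q-p\|_\infty\le\eps+\frac12\|q-p\|_\infty$, that is, $\|q-p\|_\infty\le2\eps$.
\end{proof}

\section{SRB measures on surfaces}

Let $\mu_1\ne\mu_2$ be ergodic SRB measures, with boxes $A_1\subset R_1$ and $A_2\subset R_2$. We write $\gamma_i^s,\gamma_i^u$ for the curves of $A_i$.

\subsection{Grids with disjoint orbits}

\begin{proposition}\label{prop.disjoint}
There are grids $G_1$ of $A_1$ and $G_2$ of $A_2$ such that $f^n(G_1)\cap G_2=\emptyset$ for all $n\in\ZZ$.
\end{proposition}

\begin{proof}
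Take a continuous function $\varphi$ with $\int\varphi\,d\mu_1\ne\int\varphi\,d\mu_2$, and put
$$
B_i^\pm=\Big\{x\in M:\ \lim_{n\to+\infty}\frac1n\sum_{k=0}^{n-1}\varphi(f^{\pm k}x)=\int\varphi\,d\mu_i\Big\}.
$$
These are invariant Borel sets, and $\mu_i(B_i^\pm)=1$ by Birkhoff's Theorem. Clearly $B_1^+\cap B_2^+=B_1^-\cap B_2^-=\emptyset$. By uniform continuity of $\varphi$, the set $B_i^+$ is a union of stable sets and $B_i^-$ is a union of unstable sets.

We first choose the unstable curves of both grids. By (S2) and (B1), there is a countable set $D_i^u\subset A_i\cap B_i^-$, dense in $A_i$, such that $|\gamma_i^u(x)\setminus B_i^+|=0$ for all $x\in D_i^u$. Let
$$
\cU_i=\bigcup_{n\in\ZZ}\ \bigcup_{x\in D_i^u}f^n(\gamma_i^u(x)),\qquad
E=(\cU_1\setminus B_1^+)\cup(\cU_2\setminus B_2^+).
$$
The set $E$ is invariant and has zero length.

We then choose the stable curves. By Lemma \ref{lem.length}, the set
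$$
D_i^s=\{x\in A_i\cap B_i^+:\ \gamma_i^s(x)\cap E=\emptyset\}
$$
has full measure in $A_i$, so it is dense in $A_i$. Let $\cS_i$ be the union of the curves $f^n(\gamma^s_i(x))$ with $n\in\ZZ$ and $x\in D_i^s$. By construction,
$$
\cU_i\subset B_i^-,\qquad \cU_i\subset B_i^+\cup E,\qquad \cS_i\subset B_i^+\setminus E.
$$
The first inclusion gives $\cU_1\cap\cU_2=\emptyset$. The other two show that $\cS_i$ misses both $\cS_j$ and $\cU_j$ for $j\ne i$. So the invariant sets $\cS_1\cup\cU_1$ and $\cS_2\cup\cU_2$ are disjoint. It remains to take for $G_i\subset\cS_i\cup\cU_i$ the grid defined by $D_i^s$ and $D_i^u$.
\end{proof}

\subsection{Separation and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm.separation}]
Take the grids of Proposition \ref{prop.disjoint}. Lemma \ref{lem.cells} gives open sets $Q_i$ meeting $A_i$, with $\overline{Q_i}\subset R_i$ and $\partial Q_i\subset G_i$. By (B1), $\mu_i(Q_i)>0$. Since the measures have no atoms, we can take these sets so small that
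\begin{equation}\label{eq.small}
\mu_2(\overline{Q_1})<\mu_2(A_2),\qquad \mu_1(\overline{Q_2})<\mu_1(A_1).
\end{equation}

Fix $n\in\ZZ$. The connected set $G_2$ misses the boundary of $f^n(Q_1)$. If it met $f^n(Q_1)$, it would be contained in it. Then $A_2\subset\overline{G_2}\subset f^n(\overline{Q_1})$, which contradicts \eqref{eq.small} because $\mu_2$ is invariant. This and the symmetric argument give
$$
f^n(\overline{Q_1})\cap G_2=\emptyset,\qquad f^n(G_1)\cap\overline{Q_2}=\emptyset.
$$
Consequently
$$
\partial\big(f^n(Q_1)\cap Q_2\big)\subset\big(f^n(\overline{Q_1})\cap\partial Q_2\big)\cup\big(f^n(\partial Q_1)\cap\overline{Q_2}\big)=\emptyset.
$$
So $f^n(Q_1)\cap Q_2$ is an open and closed proper subset of the square $R_2$, and is therefore empty.

Hence the invariant open sets $V_i=\bigcup_{n\in\ZZ}f^n(Q_i)$ are disjoint. By ergodicity, $\mu_i(V_i)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
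Suppose that $K$ carries two distinct ergodic SRB measures. By Theorem \ref{thm.separation}, the sets $V_1\cap K$ and $V_2\cap K$ are nonempty, invariant, disjoint and open in $K$, which contradicts transitivity. So $K$ carries at most one ergodic SRB measure.

If $\mu$ is any SRB measure with $\mu(K)=1$, then almost all its ergodic components are SRB measures carried by $K$, by Theorem \ref{thm.srb}. They all equal that one ergodic measure, and hence so does $\mu$.
\end{proof}

\end{document}
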